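# The approximability of tensor train, Tucker and tree tensor network approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a tree tensor network with q rank constraints, the classical SVD-based algorithms have squared error at most q times the optimum. Whether a polynomial-time algorithm can do better at the prescribed ranks has been posed as an open problem. We answer it in three parts. For bounded ranks, there is a polynomial-time (1+ε)-approximation scheme on every tree. For arbitrary ranks at most r, the ratio 1+κ+…+κ^{q−1}, with κ = r/(r+1), is achievable using O(q) SVDs. For unbounded ranks, the ratio q−ε is NP-hard on every fixed tree, assuming the Small-Set Expansion Hypothesis. The method adapts Guha and Harb's approach to sparse wavelet approximation.

## 1. Introduction

Let T ∈ ℝ^{n₁×⋯×n_d}, with all nᵢ ≥ 2, and let N = ∏nᵢ. The norm ‖·‖ is the Frobenius norm. For S ⊂ [d], the *unfolding* T_(S) is the matrix whose rows are indexed by the modes in S and whose columns are indexed by the other modes.

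Each edge of a tree tensor network splits the modes into two parts. Let {S_j, S_jᶜ}, j = 1,…,q, be the distinct nontrivial splits. The tensors representable with bond dimensions r₁,…,r_q are exactly those X with

$$\operatorname{rank}X_{(S_j)}\le r_j\qquad(j=1,\dots,q).$$

We call these tensors *feasible*. Put r = max r_j and

$$\mathrm{OPT}=\min\{\|T-X\|^2: X\text{ feasible}\}.$$

All approximation ratios refer to this squared error. Tensor trains have q = d−1, the Tucker format has q = d (for d ≥ 3), and the hierarchical Tucker format has q = 2d−3. Always q ≤ 2d−3.

### Previous results

- HOSVD [1], TT-SVD [2] and the hierarchical SVD [3] have ratio q.
- Fahrbach and Ghadiri [4] showed that this ratio is tight for HOSVD and two of its variants. They asked for a polynomial-time Tucker algorithm with a strictly smaller ratio, or for a hardness proof under a standard assumption. Problem 6.1 of the Simons workshop list [5] asks for an improvement on arbitrary trees and ranks.
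- Mahankali, Woodruff and Zhang [6] obtained ratio 1+ε at the prescribed ranks for tensor trains and Tucker. Their running time is exponential in d²r²/ε. For bounded mode sizes it is superpolynomial in N, even for fixed r and ε.
- Cedillo Vayson de Pradenne and Cotler [7] gave a singular-value shrinkage procedure that outputs a tensor train of rank K with ratio (K+1)/(K+1−r). At K = r this is r+1. The procedure extends to trees. They also gave an *additive* scheme, with error OPT + ε‖T‖², for tensor trains and bounded-degree trees. It is polynomial in d when r, ε and the mode sizes are fixed.

Thus the best polynomial-time ratios we know of at the prescribed ranks are q and r+1.

### New results

Our algorithms are deterministic. As usual for these problems, we count real arithmetic operations and treat the SVD as a polynomial-time primitive.

**Theorem 1 (approximation schemes).** Let 0 < ε ≤ 1. A feasible X with ‖T−X‖² ≤ (1+ε)OPT can be computed within the following time bounds.

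(a) On every tree, the time is

$$\operatorname{poly}(N)\,(2r/\varepsilon)^{O(qr^2/\varepsilon)}\le N^{O(r^2\varepsilon^{-1}\log(2r/\varepsilon))}.$$

(b) If the tree has maximum degree Δ, and T is given as a network on that tree with arbitrary bond dimensions, the time is

$$\operatorname{poly}(\text{input size})\,(2qr/\varepsilon)^{O(\Delta r^2/\varepsilon^2)}.$$

Part (b) covers the rounding of a tensor train to a smaller rank. Compared with [7], it replaces additive error by relative error and removes the mode size from the exponent.

**Theorem 2 (all ranks).** On every tree, O(q) SVDs and matrix products suffice to compute a feasible X with ‖T−X‖² ≤ ρ_q·OPT, where

$$\rho_q=\sum_{i=0}^{q-1}\Big(\frac r{r+1}\Big)^i=(r+1)\Big(1-\Big(\frac r{r+1}\Big)^q\Big).$$

For every q ≥ 2 and every r, we have ρ_q < min{q, r+1}. When q = r+1 is large, the gain is a factor of about 1−1/e. For fixed q, ρ_q tends to q as r grows. The next theorem shows that this loss is necessary.

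**Theorem 3 (hardness).** Assume the Small-Set Expansion Hypothesis. Fix any tree with q ≥ 2 and any 0 < ε < 1. It is NP-hard to approximate OPT within a factor q−ε. This holds even for explicitly given 0/1 tensors with equal mode sizes and equal ranks.

So, under the hypothesis, the familiar norm factors √(d−1), √d and √(2d−3) are the best rank-independent constants achievable in polynomial time. Theorems 1 and 2 are unconditional.

### Method

Guha and Harb [8] approximate the best B-term wavelet representation in three steps.

1. They test the optimal residual against basis vectors. This gives a lower bound on the error and suggests a modified greedy rule.
2. They observe that a subtree interacts with the rest of the tree through one coefficient of the residual, and that this coefficient is bounded by the *optimal error*.
3. They round that coefficient at the scale of the optimal error and run a dynamic program. This choice of scale makes the guarantee multiplicative.

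In our problem the basis is itself unknown. We replace the residual coefficient by a small Gram matrix of the residual. Its trace is bounded by the error, and the total cost depends on it affinely. This leads to Theorem 1. The proofs of Theorems 2 and 3 both rest on the first step, testing the residual against suitable vectors.

## 2. Three lemmas

Choose S_j to be the side of its split that omits mode d. Order the splits so that, for i < j, either S_i ⊂ S_j or S_i ∩ S_j = ∅.

An operator B on the modes in S acts on tensors as B⊗I. While S is fixed, we identify a tensor with its S-unfolding, so that PTR denotes a matrix product. All projectors are orthogonal. The *row projector* of a matrix is the projector onto its row space.

**Lemma 4 (exchange).** An operator on the modes in S does not increase the rank of the S′-unfolding if S′ ⊇ S or S′ ∩ S = ∅. Moreover, let R be the row projector of X_(S), and suppose X′ = X′R. Then X′ = BX for some operator B on the modes in S.

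*Proof.* In the two cases, the operator multiplies the S′-unfolding on the left or on the right, respectively. For the second claim take B = X′X⁺, where X⁺ is the pseudoinverse. ∎

The next lemma discretizes the choice of a subspace. The rounding error is charged to the loss of the chosen subspace, and does not depend on the norm of the matrix.

**Lemma 5 (rounding).** Let M be a matrix, k ≥ 1 and 0 < γ < 1. Put D = min{rank M, k+⌈4k/γ⌉}. One can list at most (25kD/γ)^{kD/2} projectors P, each of rank at most k and with range inside the column space of M, with the following property. For every projector R of rank at most k, some listed P satisfies

$$\|(I-P)MR\|^2\le\gamma\,\|(I-P)M\|^2 .$$

*Proof.* If M = 0, list only P = 0. Otherwise let V hold the top D right singular vectors of M. Put L = MV and M′ = M−LVᵀ.

Consider all D×k matrices C′ whose entries lie in [−1,1] and are multiples of √(γ/(4kD)). For each of them, list the projector onto the column space of LC′. Each entry has at most 5√(kD/γ) possible values, which gives the count.

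Write R = ZZᵀ, where Z has k columns and its nonzero columns are orthonormal. Round the entries of C = VᵀZ toward zero to obtain C′, so that ‖C−C′‖ ≤ √γ/2. Let P be the corresponding projector and put e = ‖(I−P)M‖. Since (I−P)LC′ = 0,

$$(I-P)MZ=(I-P)L(C-C')+(I-P)M'Z .$$

The first term has norm at most e√γ/2.

The second term vanishes if D = rank M. Otherwise its norm is at most √k·σ_{D+1}(M). The Eckart–Young theorem gives e² ≥ (D+1−k)σ_{D+1}², so this is also at most e√γ/2. ∎

**Lemma 6 (one step).** Fix S. Let X have rank at most k and row projector R, and let Π be a projector with ΠX = X. Then some P in the list for M = ΠT satisfies

$$\|T-PTR\|^2\le\|T-X\|^2+\gamma\|(\Pi-P)T\|^2 .$$

*Proof.* Every listed P satisfies P ⪯ Π. Hence

$$T-PTR=(T-\Pi TR)+(\Pi-P)TR$$

is an orthogonal decomposition. Since X = ΠXR, the first term has norm at most ‖T−X‖. Lemma 5 bounds the second term. ∎

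## 3. Proof of Theorem 1

### 3.1 Arbitrary trees

Put γ = ε/2 and T₀ = T. For j = 1,…,q, branch over every P_j in the list of Lemma 5 for the S_j-unfolding of T_{j−1}, with k = r_j. Put T_j = P_jT_{j−1}. Output the T_q closest to T.

**Feasibility.** We claim that on every branch P₁,…,P_j commute and fix T_j. Assume this for j−1, and let i < j. If S_i and S_j are disjoint, then P_i and P_j commute. If S_i ⊂ S_j, the column space of T_{j−1} lies in the range of P_i⊗I, so P_j ⪯ P_i⊗I. The claim follows.

Thus T_q is feasible and is an orthogonal projection of T. With e_j = ‖(I−P_j)T_{j−1}‖, we get

$$\|T-T_q\|^2=\|T\|^2-\|T_q\|^2=\sum_j e_j^2 .$$

**Error.** Let o_j be the optimal squared error for T_j under constraints j+1,…,q only. Then o₀ = OPT and o_q = 0.

Given T_{j−1}, let X attain o_{j−1}, and let R be its row projector at S_j. By Lemma 4, T_jR satisfies constraints j+1,…,q. Lemma 6, with Π = I, therefore supplies a choice of P_j with

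$$e_j^2+o_j\le e_j^2+\|T_j-T_jR\|^2=\|T_{j-1}-T_jR\|^2\le o_{j-1}+\gamma e_j^2 .$$

Summing along this branch gives (1−γ)Σe_j² ≤ OPT. Finally, 1/(1−γ) ≤ 1+ε.

**Time.** Each list has size (2r/ε)^{O(r²/ε)}, and q ≤ 2d ≤ 2log₂N. This proves (a).

### 3.2 Reducing the ranks of the input

For (b) we first apply the shrinkage procedure of [7], which is related to Frequent Directions [9]. We need the following multiplicative guarantee for it, valid for all feasible X at once.

**Lemma 7.** Let 0 < ξ ≤ 1 and K = ⌈4r/ξ²⌉. One can compute a tensor Y whose q unfoldings have rank at most K, and a number c ≥ 0, such that every feasible X satisfies

$$(1-\xi)\|T-X\|^2\le\|Y-X\|^2+c\le(1+\xi)\|T-X\|^2 .$$

*Proof.* Put T₀ = T. Let σ_a and u_a be the singular values and left singular vectors of the S_j-unfolding of T_{j−1}, with σ_{K+1} = 0 if its rank is at most K. Define

$$A_j=\sum_{a\le K,\ \sigma_a>0}\sqrt{1-\sigma_{K+1}^2/\sigma_a^2}\;u_au_a^{\mathsf T},\qquad T_j=A_jT_{j-1}.$$

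Let M = A_q⋯A₁, Y = MᵀMT and c = ‖T‖²−‖Y‖². Since M is a contraction, c ≥ 0. Since Y = A₁⋯A_qT_q and rank A_j ≤ K, Lemma 4 shows that the ranks of Y are at most K.

Put W_j = (I−A_j²)^{1/2}A_{j−1}⋯A₁. By telescoping, ΣW_jᵀW_j = I−MᵀM ⪯ I. Therefore

$$z:=\langle T-Y,X\rangle=\sum_j\langle W_jT,W_jX\rangle .$$

At S_j, the tensor W_jT has singular values min{σ_a, σ_{K+1}}. So its operator norm is at most ‖W_jT‖/√(K+1). By Lemma 4, W_jX has rank at most r at S_j, so its nuclear norm is at most √r‖W_jX‖. Hence

$$|z|\le\frac{\xi}{2}\sum_j\|W_jT\|\,\|W_jX\| .$$

It follows that

$$\|T-X\|^2\ge\sum_j\|W_jT-W_jX\|^2\ge2\sum_j\|W_jT\|\|W_jX\|-2z\ge\Big(\frac4\xi-2\Big)|z|\ge\frac{2|z|}{\xi}.$$

Since ‖Y−X‖² + c − ‖T−X‖² = 2z, the lemma follows. ∎

Take ξ = ε/6. A (1+ξ)-approximation for Y then has ratio at most (1+ξ)²/(1−ξ) ≤ 1+ε for T. For the rest of this section, OPT refers to Y.

### 3.3 The dynamic program

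**The scale.** Let O_j project onto the top r_j left singular vectors of the S_j-unfolding of Y. Put E = Σ_j‖(I−O_j)Y‖². We have the classical bounds

$$\mathrm{OPT}\le E\le q\,\mathrm{OPT}.$$

Indeed, each summand is at most OPT by Eckart–Young. Also, O₁⋯O_qY is feasible by Lemma 4. Its squared error is at most E, by repeated use of ‖Y−OZ‖² ≤ ‖(I−O)Y‖² + ‖Y−Z‖² for a projector O.

If E = 0, output Y. Otherwise set

$$\gamma=\frac{\xi}{8q},\qquad \nu=\frac{\gamma E}{qrK}.$$

**States.** A *candidate at j* is a family of projectors P_i, one for each S_i ⊆ S_j. We require that P_i acts on the modes in S_i and has rank at most r_i, and that P_{i′} ⪯ P_i⊗I whenever S_i ⊂ S_{i′}. We refer to a candidate by its top projector P = P_j. Every tensor fixed by P satisfies all the constraints with S_i ⊆ S_j.

Factor the S_j-unfolding as Y = LVᵀ, where V has at most K columns and they are orthonormal. The *state* of a candidate is

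$$\Gamma(P)=L^{\mathsf T}(I-P)L\succeq0 .$$

Its trace is ‖(I−P)Y‖². For every projector R,

$$\|Y-PYR\|^2=\|Y(I-R)\|^2+\operatorname{tr}\big(\Gamma(P)\,V^{\mathsf T}RV\big).\tag{1}$$

**Algorithm.** The *children* of j are the maximal sets S_c ⊊ S_j. For j = 1,…,q, do the following.

1. For each choice of one stored candidate per child, let Π be the product of their top projectors. If there are no children, let Π = I.
2. Extend each such choice by every P in the list of Lemma 5 for the S_j-unfolding of ΠY, with k = r_j.
3. Discard the candidates with tr Γ(P) > 2E.
4. Round the entries of each state down to multiples of ν. Store one candidate for each rounded state that occurs.

Finally, try every choice of one stored candidate for each maximal set S_j, and let Π be the product of their top projectors. Each resulting ΠY is feasible. Output the one closest to Y.

**Error.** Put α = (1+γ)/(1−γ), so that α^q ≤ e^{3γq} ≤ 1+ξ ≤ 2. We prove the following by induction on j.

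> There is a feasible X_j with ‖Y−X_j‖² ≤ α^j·OPT such that, for each maximal set among S₁,…,S_j, some candidate stored there fixes X_j.

For j = 0, take an optimal solution.

For the inductive step, note that the maximal sets among S₁,…,S_{j−1} consist of the children of j and of sets disjoint from S_j. So one of the products Π formed at j fixes X_{j−1}. Let R be the row projector of X_{j−1} at S_j. Take P from Lemma 6, and put f = ‖Y−PYR‖². Then

$$\|(\Pi-P)Y\|^2\le\|(I-P)Y\|^2=\operatorname{tr}\Gamma(P)\le f .$$

Lemma 6 now gives f ≤ α^{j−1}OPT/(1−γ) ≤ 2E. In particular, P survives step 3.

Let P̃ be the stored candidate with the same rounded state as P, and put X_j = P̃YR. The two states differ by at most Kν in operator norm, and tr(VᵀRV) ≤ r. By (1),

$$\|Y-X_j\|^2\le f+rK\nu\le f+\gamma\,\mathrm{OPT}\le\alpha^j\,\mathrm{OPT}.$$

Since P̃ fixes X_j, the constraints inside S_j hold. By Lemma 4, X_j = BX_{j−1} for an operator B on S_j. So the other constraints still hold, and the chosen projectors on sets disjoint from S_j still fix X_j. This completes the induction.

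Some final product Π therefore fixes X_q. For it, ‖Y−ΠY‖² ≤ ‖Y−X_q‖² ≤ (1+ξ)OPT.

**Number of states.** We use the sign-pattern bound [10, Theorem 6.2.1]: for s ≥ v ≥ 2, any s real polynomials of degree at most 2 in v variables have at most (100s/v)^v sign patterns.

Every state has the form LᵀL−FᵀF, where F has r rows and at most K columns. The entries of a surviving state lie in [−2E,2E], and E/ν = qrK/γ. So the rounded state is determined by the signs of poly(qr/ε) quadratic polynomials in the entries of F. Hence each table has (2qr/ε)^{O(rK)} entries.

The lists in step 2 obey the same bound, because D ≤ rank(ΠY) ≤ K. At most Δ tables are combined at any node. The total number of candidates examined is therefore (2qr/ε)^{O(Δr²/ε²)}.

**Cost per operation.** The SVD of a tree network at an edge is computed in polynomial time by orthogonalizing the cores toward that edge [2, 3]. The singular vectors are then represented by subtree networks.

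Each A_j and each listed P has the form UBUᵀ, where B is a small matrix and U is a subtree network whose bond dimensions are no larger than those of the input. To apply it to a network, contract U with the corresponding subtree. Then replace that subtree by U and insert the resulting small matrix on the edge. Bond dimensions never grow. Norms and states are computed by the same contractions. So each operation takes time polynomial in the input size, which proves (b). ∎

Dynamic programs over discretized matrix product states appear in [7, 11, 12], with additive guarantees. Here the relative guarantee comes from Lemma 5 and from using the residual as the state.

## 4. Proof of Theorem 2

The algorithm truncates fractionally on a forward pass and rounds on a backward pass. Its analysis is in the spirit of the local-ratio method [13] and of Pitt's randomized rule for vertex cover [14].

Keep the upper bound r fixed and use induction on q. For q = 1, output the truncated SVD.

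For q ≥ 2, put S = S₁, k = r₁, ρ = ρ_{q−1} and β = 1−ρ/(r+1). Then β > 0 and ρ_q = ρ+β. Write the SVD at S as

$$T=\sum_{a=1}^s\sqrt{\lambda_a}\,u_av_a^{\mathsf T},\qquad\lambda_1\ge\dots\ge\lambda_s>0 .$$

If s ≤ k, set all p_a = 0. Otherwise set p_a = 1 for a > k+1, and

$$p_a=\frac1\rho\max\Big\{\frac{\mu}{\lambda_a}-\beta,\,0\Big\}\qquad(a\le k+1).$$

Here μ > 0 is chosen so that p₁+⋯+p_{k+1} = 1. This sum is continuous and piecewise linear in μ and grows from 0 to ∞, so μ exists and is easy to compute.

The algorithm is as follows.

1. Form T′ = Σ_a √((1−p_a)λ_a) u_av_aᵀ.
2. Recursively approximate T′ under constraints 2,…,q. Let X′ be the result, and let R′ be its row projector at S.
3. Output the rank-k truncated SVD X of the matrix TR′.

The output has rank at most k at S. Since X = XR′, Lemma 4 gives the other constraints.

**Upper bound on the error.** The matrix W = Σ(1−p_a)u_au_aᵀ satisfies 0 ⪯ W ⪯ I and tr W ≤ k. By Ky Fan's maximum principle,

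$$\|X\|^2\ge\operatorname{tr}(W\,TR'T^{\mathsf T})=\|T'R'\|^2 .$$

Since X is an orthogonal projection of T,

$$\|T-X\|^2\le\|T\|^2-\|T'\|^2+\|T'-T'R'\|^2\le\sum_ap_a\lambda_a+\|T'-X'\|^2 .\tag{2}$$

**Lower bound on the optimum.** Let R be the row projector at S of an optimal solution for T. Put w_a = ‖(I−R)v_a‖² ∈ [0,1]. Then

$$\sum_a(1-w_a)\le k,\qquad \mathrm{OPT}\ge\|T(I-R)\|^2=\sum_a\lambda_aw_a .\tag{3}$$

By Lemma 4, T′R satisfies constraints 2,…,q. The induction hypothesis therefore gives

$$\|T'-X'\|^2\le\rho\sum_a(1-p_a)\lambda_aw_a .$$

It now suffices to prove

$$\sum_ap_a\lambda_a\le\sum_a(\beta+\rho p_a)\lambda_aw_a,\tag{4}$$

because then (2) and (3) give ‖T−X‖² ≤ (β+ρ)Σλ_aw_a ≤ ρ_q·OPT.

**Proof of (4).** The case s ≤ k is trivial, so assume s > k. For a ≤ k+1 we have (β+ρp_a)λ_a ≥ μ, with equality when p_a > 0. The function p ↦ p/(β+ρp) is concave, so

$$\lambda_{k+1}\le\sum_{a\le k+1}p_a\lambda_a=\mu\sum_{a\le k+1}\frac{p_a}{\beta+\rho p_a}\le\frac{\mu}{\beta+\rho/(k+1)}\le\mu .\tag{5}$$

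The last step uses k ≤ r. By (3),

$$\sum_{a\le k+1}w_a\ge1+\sum_{a>k+1}(1-w_a).$$

Also β+ρ ≥ 1. So the right side of (4) is at least

$$\mu+\sum_{a>k+1}\big(\mu(1-w_a)+\lambda_aw_a\big)\ \ge\ \mu+\sum_{a>k+1}\lambda_a\ \ge\ \sum_ap_a\lambda_a ,$$

where both inequalities use (5). ∎

## 5. Proof of Theorem 3

### 5.1 The hypothesis

For a regular graph on a vertex set V, let G be its normalized adjacency matrix, which is symmetric and stochastic.

**Small-Set Expansion Hypothesis** [15, 16]. For every η > 0 there is δ > 0 such that it is NP-hard to distinguish the following cases, where k = δ|V| is an integer.

- **Yes:** some U ⊂ V with |U| = k has 1_UᵀG1_U ≥ (1−η)k.
- **No:** every U ⊂ V with |U| = k has 1_UᵀG1_U ≤ ηk.

We may assume that k ≥ 2 and that the graph is an ℓ-regular multigraph, with loops allowed and ℓ ≤ poly(|V|). To remove edge weights, take ℓ = ⌈|V|/η⌉, round the off-diagonal entries of G down to multiples of 1/ℓ, and move the remainder to the diagonal. This at most doubles η.

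In the No case, all f, f′ ∈ [0,1]^V with coordinate sum k satisfy

$$f^{\mathsf T}G^2f'\le6\eta k .\tag{6}$$

To see this, note that such vectors form a polytope that G maps into itself. Its vertices are the indicators of k-sets. So it suffices to bound 1_AᵀG1_B for k-sets A and B. This is at most 1_WᵀG1_W, where W = A∪B. A random k-subset of W contains any given one or two elements of W with probability at least k(k−1)/(2k(2k−1)) ≥ 1/6. Averaging the No condition over these subsets proves (6).

We will build a tensor for which each rank constraint forces the loss of a δ fraction of the squared norm. In the Yes case, the q losses can nearly coincide. In the No case, they are nearly orthogonal. A combinatorial precursor is the factor-2 hardness of choosing k vertices that touch the fewest edges [17]. The additional difficulty here is that a solution may discard arbitrary subspaces, and not only coordinates.

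### 5.2 A triple system

For each w ∈ V and each ordered triple of edges at w, with repetition allowed, record the three other endpoints t = (t₀,t₁,t₂). This gives a list 𝒯 of τ = ℓ³|V| items. For a uniformly random item and positions a ≠ c,

$$\Pr[t_a=u,\ t_c=v]=(G^2)_{uv}/|V| .$$

Choose an odd prime p > τ, of polynomial size, such that

$$\frac1{\sqrt p-1}+\frac{2\tau^2}{p-1}\le\eta .\tag{7}$$

Give the items distinct nonzero values α_t ∈ 𝔽_p, and put z_t(s) = (s, α_ts²). Such parabolas are a standard construction of Sidon sets.

The set of *labels* is Ω = V×𝔽_p², of size n = |V|p². Let ℋ ⊂ Ω³ consist of the triples h given by

$$h_a=\big(t_a,\ x+a\,z_t(s)\big)\quad(a=0,1,2),\qquad t\in\mathcal T,\ s\in\mathbb F_p\setminus\{0\},\ x\in\mathbb F_p^2 .$$

This system has three properties.

**(H1)** Any two coordinates of h determine (t,s,x).

Indeed, the difference of their 𝔽_p² parts gives s ≠ 0 and α_ts², and hence t and x.

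**(H2)** Each label occurs in each position in exactly g = ℓ³(p−1) triples.

Indeed, there are ℓ³ choices of t and p−1 choices of s, and these determine x.

**(H3)** Fix positions a ≠ b and labels i, i′. At most 2τ² ordered pairs h ≠ h′ satisfy h_a = i, h′_a = i′ and h_b = h′_b.

To prove this, fix t and t′. The conditions determine z_t(s)−z_{t′}(s′) = (c₁,c₂). So s′ = s−c₁ and

$$\alpha_ts^2-\alpha_{t'}(s-c_1)^2=c_2 .$$

If t ≠ t′, this equation has degree two in s. If t = t′, then h ≠ h′ forces c₁ ≠ 0, and the equation has degree one. In either case there are at most two values of s, and s determines both triples.

Now let {a,b,c} = {0,1,2}. Define a linear map J: ℝⁿ → ℝⁿ⊗ℝⁿ and a map on matrices by

$$Je_i=g^{-1/2}\sum_{h:\,h_c=i}e_{h_a}\otimes e_{h_b},\qquad\Phi_{ac}(Q)=J^{\mathsf T}(Q\otimes I)J .$$

By (H1) and (H2), J is an isometry, and the trace of Φ_{ac}(Q) is g⁻¹Σ_h Q(h_a,h_a) = tr Q. Thus Φ_{ac} maps the set

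$$\mathcal Q=\{Q:\ 0\preceq Q\preceq I,\ \operatorname{tr}Q=\delta n\}$$

into itself.

**Lemma 8.** In the No case, tr(Φ_{ac}(Q)Q′) ≤ 7ηδn for all Q, Q′ ∈ 𝒬.

*Proof.* By definition,

$$\operatorname{tr}(\Phi_{ac}(Q)Q')=\frac1g\sum_{h,h':\,h_b=h'_b}Q(h_a,h'_a)\,Q'(h_c,h'_c).$$

*Terms with h ≠ h′.* Apply Cauchy–Schwarz, and then (H3) to each factor. Since ‖Q‖², ‖Q′‖² ≤ δn, these terms contribute at most

$$\frac{2\tau^2}{g}\|Q\|\|Q'\|\le\frac{2\tau^2\delta n}{p-1}.$$

*Terms with h = h′.* Let f and f′ be the diagonals of Q and Q′. Write f_u for the restriction of f to {u}×𝔽_p², and m(u) for the mean of f_u. Define f′_u and m′ likewise. These terms contribute

$$\ell^{-3}\sum_{t}\langle f_{t_a},N_tf'_{t_c}\rangle ,$$

where N_t averages a function over its translates by (c−a)z_t(s), s ≠ 0.

The additive characters of 𝔽_p² diagonalize N_t. The eigenvalue on constants is 1. Every other eigenvalue has the form

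$$\frac1{p-1}\sum_{s\ne0}e^{2\pi \mathrm i(b_1s+b_2s^2)/p},\qquad(b_1,b_2)\ne(0,0).$$

The complete sum over s ∈ 𝔽_p is either zero or a Gauss sum of modulus √p. So these eigenvalues have modulus at most (√p+1)/(p−1) = 1/(√p−1). Hence

$$\langle f_{t_a},N_tf'_{t_c}\rangle\le p^2m(t_a)m'(t_c)+\frac{\|f_{t_a}\|\,\|f'_{t_c}\|}{\sqrt p-1}.$$

The vectors m and m′ lie in [0,1]^V and have sum k. By (6) and Cauchy–Schwarz, the contribution is at most

$$p^2\,m^{\mathsf T}G^2m'+\frac{\|f\|\|f'\|}{\sqrt p-1}\le6\eta\delta n+\frac{\delta n}{\sqrt p-1}.$$

Add the two contributions and use (7). ∎

### 5.3 The tensor

Since q ≥ 2, we have d ≥ 3. Refine the given tree to a tree whose leaves are the d modes and whose internal vertices all have degree three. To do this, attach each mode as a leaf, delete branches that contain no mode, split vertices of larger degree, and suppress vertices of degree two. The new tree has 2d−3 edges, and q of them carry the given splits. At each internal vertex, number the three incident edges 0, 1, 2.

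A *labeling* assigns a label in Ω to every edge so that the triple at each internal vertex belongs to ℋ. By (H2), there are ng^{d−2} labelings, and in a uniformly random labeling the triple at each vertex is uniform in ℋ. By (H1), the leaf labels on either side of an edge determine all labels on that side, including the label of the edge itself.

Let T ∈ (ℝⁿ)^{⊗d} be the 0/1 indicator of the tuples of leaf labels that extend to a labeling. Set all q ranks equal to (1−δ)n. Since d is fixed, this instance is computable in polynomial time. For the analysis, rescale so that ‖T‖ = 1.

Let A be the set of leaves on one side of an edge e. Define a matrix Ψ_A with n columns. Its i-th column is the normalized indicator of those tuples of labels on A that are consistent with label i on e. The columns have disjoint supports of equal size. Hence

$$\Psi_A^{\mathsf T}\Psi_A=I,\qquad T_{(A)}=n^{-1/2}\,\Psi_A\Psi_{A^c}^{\mathsf T}.\tag{8}$$

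Suppose the endpoint of e on the side of A is an internal vertex. Let e have position c there, and let the edges in positions a and b lead to leaf sets A′ and A″. Then

$$\Psi_A=(\Psi_{A'}\otimes\Psi_{A''})J .\tag{9}$$

### 5.4 The Yes case

Call the δn labels in U×𝔽_p² *bad*. Obtain X from T by setting to zero the entries of all labelings that use a bad label. At each edge, the unfolding of X is a sum of terms of rank at most one, with one term for each good label. So X is feasible. Its error ‖T−X‖² is the probability that a random labeling uses a bad label.

Root the tree at an edge. That edge is bad with probability δ. If it is good and some other edge is bad, then some bad edge has a good predecessor. For two adjacent edges, with w the center of the item t at their common vertex,

$$\Pr[t_a\in U,\ t_c\notin U]\le\Pr[t_a\in U,\ w\notin U]+\Pr[w\in U,\ t_c\notin U]\le2\eta\delta .$$

A union bound over the edges gives

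$$\mathrm{OPT}\le\delta(1+4d\eta).\tag{10}$$

### 5.5 The No case

Let X be any feasible tensor. For each constrained edge e, with side A, the matrix Ψ_AᵀX_(A) has n rows and rank at most (1−δ)n. So there is a projector Q_e of rank δn with Q_eΨ_AᵀX_(A) = 0. Define a test tensor Z_e by

$$(Z_e)_{(A)}=n^{-1/2}\,\Psi_AQ_e\Psi_{A^c}^{\mathsf T}.$$

Since Q_e is symmetric, the same formula holds with A and Aᶜ interchanged. By (8) and the choice of Q_e,

$$\langle Z_e,X\rangle=0,\qquad\langle Z_e,T\rangle=\|Z_e\|^2=\delta .$$

Take two distinct constrained edges e and e′. Let A be the side of e away from e′, and let B be the side of e′ containing e. Then Z_e = (O⊗I)T, where O = Ψ_AQ_eΨ_Aᵀ. So

$$\langle Z_e,Z_{e'}\rangle=\frac1n\operatorname{tr}\big(\Psi_B^{\mathsf T}(O\otimes I)\Psi_B\,Q_{e'}\big).$$

Apply (9) at each vertex of the path from e to e′. This shows that Ψ_Bᵀ(O⊗I)Ψ_B is the image of Q_e under a composition of one or more maps Φ_{ac}. Each of these maps preserves 𝒬. Lemma 8, applied to the last one, gives ⟨Z_e,Z_{e′}⟩ ≤ 7ηδ.

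Now test the residual against Z = Σ_e Z_e:

$$\|T-X\|^2\ge\frac{\langle T-X,Z\rangle^2}{\|Z\|^2}\ge\frac{q^2\delta^2}{q\delta+7q^2\eta\delta}=\frac{q\delta}{1+7q\eta}.\tag{11}$$

The ratio of (11) to (10) is q/((1+7qη)(1+4dη)). For small enough η, this exceeds q−ε. ∎
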